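\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Isom}{Isom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbf{Z}}\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathrm{G}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{\textbf{Integral Gassmann equivalence of\\ locally symmetric manifolds}}
\author{Claude}
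\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Arapura, Katz, McReynolds and Solapurkar proved that a closed hyperbolic manifold which is large and non-arithmetic has arbitrarily many non-isometric finite covers that are strongly isospectral, length isospectral, and have compatibly isomorphic integral cohomology. We remove both hypotheses and extend the result to every finite volume locally symmetric manifold of non-compact type. In dimension at least three, the covers have pairwise non-isomorphic fundamental groups. We also show that a closed locally symmetric manifold has arbitrarily large families of non-isometric, integrally Gassmann equivalent covers if and only if some sectional curvature is negative. The proof replaces Scott's triple by explicit integral Gassmann triples that occur in congruence quotients of every semisimple group.
\end{abstract}

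\section{Introduction}

The aim of this paper is to decide which locally symmetric manifolds have arbitrarily large families of covers related by the integral form of the Gassmann--Sunada construction. Let $R$ be a commutative ring. Finite index subgroups $P_1,P_2$ of a group $G$ are \textbf{$R$--equivalent} if $R[G/P_1]\cong R[G/P_2]$ as $R[G]$--modules. For finite $G$, one then calls $(G,P_1,P_2)$ an \textbf{$R$--Gassmann triple}. Finite covers of a manifold are $R$--equivalent if the corresponding subgroups of its fundamental group are. All manifolds and covers are connected.

Sunada \cite{Sunada} showed that $\Q$--equivalent covers are isospectral. Many locally symmetric examples were later found by Spatzier \cite{Spatzier}, McReynolds \cite{McR}, and Belolipetsky--Linowitz \cite{BL}. Integral equivalence is much harder to arrange. Scott \cite{Scott} discovered a non-conjugate $\Z$--equivalent pair in $\PSL(2,\F_{29})$, which was applied to curves and number fields by D.~Prasad \cite{DPrasad} and to hyperbolic manifolds by Arapura--Katz--McReynolds--Solapurkar \cite{AKMS}. The other examples in the literature known to us all derive from Scott's; see the accounts in \cite{Sutherland} and \cite{KLMRS}.

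\subsection{Differential geometric results}

Let $M_1,M_2$ be finite Riemannian covers of a complete manifold $M$. They are \textbf{strongly isospectral} if their Laplacians on $L^2$ $k$--forms are unitarily equivalent for every $k$. For closed manifolds this means that the eigenvalue spectra on $k$--forms agree. They are \textbf{length isospectral} if there is a length preserving bijection between their primitive closed geodesics. A homomorphism $\psi\colon H^k(M_1,\Z)\to H^k(M_2,\Z)$ is \textbf{compatible} if $\psi\circ\Res=\Res$ and $\Cor\circ\psi=\Cor$, where $\Res$ and $\Cor$ are restriction from and co-restriction to $H^k(M,\Z)$.

\begin{thm}\label{T:main}
Let $M$ be a complete, finite volume, locally symmetric manifold of non-compact type. There is a constant $C_M$ such that for every $j\geq 3$, the manifold $M$ has pairwise non-isometric, pairwise $\Z$--equivalent covers $M_1,\dots,M_j$ of degree at most $j^{C_M\log\log j}$ with the following properties.
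\begin{itemize}
\item[(1)] The $M_i$ are strongly isospectral.
\item[(2)] The $M_i$ are length isospectral.
\item[(3)] For all $k,i,i'$ there is a compatible isomorphism $H^k(M_i,\Z)\to H^k(M_{i'},\Z)$.
\item[(4)] If $\dim M\geq 3$, the groups $\pi_1(M_i)$ are pairwise non-isomorphic.
\end{itemize}
\end{thm}

In \cite[Thm 1.1, Cor 1.3]{AKMS} such covers are constructed for closed real hyperbolic manifolds and closed complex hyperbolic surfaces, under two assumptions: $M$ is non-arithmetic, and $M$ is \textbf{large}, meaning that a finite index subgroup of $\pi_1(M)$ maps onto a non-abelian free group. Largeness supplies many copies of Scott's triple, and non-arithmeticity limits the isometries between covers. Theorem \ref{T:main} needs neither. It applies to all finite volume real, complex, quaternionic and Cayley hyperbolic manifolds, and to all irreducible or reducible manifolds of higher rank.

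The restriction in (4) is necessary, since the integral cohomology of a surface of finite type determines its fundamental group. When $\dim M\geq3$ the covers are not even homotopy equivalent, and the conclusions hold for the lifts of any complete metric on $M$. We do not claim that the bound on the degree is optimal.

Allowing flat and compact factors, we obtain a complete answer for closed manifolds.

\begin{thm}\label{T:iff}
For a closed locally symmetric manifold $M$, the following are equivalent.
\begin{itemize}
\item[(a)] Some sectional curvature of $M$ is negative.
\item[(b)] $M$ has arbitrarily large families of pairwise non-isometric, $\Z$--equivalent finite covers.
\item[(c)] $M$ has arbitrarily large families of pairwise non-isometric, $\Q$--equivalent finite covers.
\end{itemize}
\end{thm}

\subsection{Algebraic and algebro-geometric results}\label{S:alg}

A lattice with the congruence subgroup property has few finite quotients, so we need triples adapted to congruence quotients. Call a prime $q$ \textbf{admissible} if $q\equiv1\pmod 5$ and the unit $\varepsilon=9+4\sqrt5$ has odd order in $(\Z[\sqrt5]/q)^\times$. For example, $11$ and $31$ are admissible.

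Let $\zeta$ be a primitive fifth root of unity. Klein's matrices realize the binary icosahedral group $\widetilde A$ as a subgroup of $\SL(2,\Z[\zeta,1/5])$ containing $c=\mathrm{diag}(\zeta,\zeta^{-1})$. Put $A=\widetilde A/\{\pm1\}\cong\mathrm{Alt}(5)$, and write $c$ also for the image of $c$ in $A$. For each prime $q\equiv 1\pmod5$, fix an embedding $\Z[\zeta,1/5]\to\Z_q$, and let $\xi_q\in\F_q^\times$ be the residue of $\zeta$. Then $A$ acts by conjugation on $V_q=\mathfrak{sl}_2(\F_q)$. Let $B_q\subset V_q$ be the plane of upper triangular matrices, and set $E_q=V_q\rtimes A$.

\begin{thm}\label{T:triple}
Let $p,q$ be distinct admissible primes. Then the subgroups
\[ P_\pm=(B_p\times B_q)\rtimes\langle(c,c^{\pm1})\rangle \]
are $\Z$--equivalent in $E_p\times E_q$.
\end{thm}

The groups $P_+$ and $P_-$ are not isomorphic (Lemma \ref{L:local}); the first $\Z$--equivalent finite groups with this property were obtained from Scott's pair in \cite{KLMRS}. The invariant that separates $P_+$ from $P_-$ survives in the congruence closures of their preimages in an arithmetic group of absolute rank at least two. This is how we control the dense commensurator.

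\begin{cor}\label{C:linear}
A finitely generated linear group in characteristic zero that is not virtually solvable has arbitrarily large families of pairwise non-conjugate, $\Z$--equivalent subgroups of finite index.
\end{cor}

The next corollary extends the examples of surfaces in \cite[Thm 1.5]{AKMS}.

\begin{cor}\label{C:var}
Let $Y$ be a smooth complex projective variety of dimension at least $2$ whose universal cover is a bounded symmetric domain. For every $j$, there are finite \'etale covers $Y_1,\dots,Y_j$ of $Y$ with isomorphic integral Hodge structures in each degree, isomorphic effective Chow motives, and pairwise non-isomorphic topological fundamental groups.
\end{cor}

Several ideas in the proofs come from earlier work. Taking products of triples and counting with the commensurator of a non-arithmetic lattice follow \cite{AKMS}. The use of strong approximation in Sunada's method follows \cite{Spatzier,McR}. Twisting one of two normal subgroups of coprime order, and then gluing local isomorphisms with units, is familiar from the counterexamples of Roggenkamp--Scott and Hertweck to a conjecture of Zassenhaus; see \cite{Hertweck}. Formula \eqref{E:Phi} is modeled on the tensor product of matrix factorizations, and Lemma \ref{L:primes} uses a method of Hasse \cite{Hasse}.

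\section{Preliminaries}

We use three formal properties of $\Z$--equivalence without further comment. It is preserved by taking preimages under a surjection, by enlarging the ambient group (induce the isomorphism), and by direct products (tensor the isomorphisms). The next lemma is contained in \cite{Sunada} and \cite{AKMS}; we recall the argument in the generality needed here.

\begin{lemma}\label{L:geom}
Finite $\Z$--equivalent covers of a complete Riemannian manifold $M$ satisfy (1), (2) and (3) of Theorem \ref{T:main}.
\end{lemma}

\begin{proof}
Let $\Gamma=\pi_1(M)$, and let $M_\Delta$ be the cover attached to $\Delta\le\Gamma$. Forms on $M_\Delta$ are forms on $M$ with values in the flat unitary bundle defined by $\C[\Gamma/\Delta]$. Isomorphic unitary representations are unitarily isomorphic, which gives (1).

The primitive closed geodesics of $M_\Delta$ above a primitive closed geodesic $\gamma$ of $M$ correspond to the cycles of $\gamma$ on $\Gamma/\Delta$, and a cycle of size $d$ multiplies the length by $d$. The permutation character determines the cycle type, which gives (2).

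Finally, $H^k(M_\Delta,\Z)=H^k(M,\Z[\Gamma/\Delta])$. Here $\Res$ is induced by the map sending $1$ to the sum of all cosets, and $\Cor$ by the augmentation. An isomorphism $\Z[\Gamma/\Delta]\to\Z[\Gamma/\Delta']$ preserves each of these up to sign, since they generate the invariant vectors and the invariant functionals. The signs agree because the augmentation of the sum of all cosets is positive. Multiplying the isomorphism by this sign gives (3).
\end{proof}

Let $X$ be a symmetric space of non-compact type and let $\G$ be the identity component of $\Isom(X)$. It is semisimple, with trivial center and no compact factors, and it has finite index in $\Isom(X)$ and in $\Aut(\G)$. We use the following standard facts about a lattice $\Gamma\le\G$. Algebraic groups are taken with a fixed embedding in a general linear group.

\begin{itemize}
\item[(F1)] $\Gamma$ is finitely generated, linear and Zariski dense, and its normalizer is a lattice. There is a decomposition $\G=\G_1\times\dots\times\G_r$ such that $\Gamma$ contains, with finite index, a product of irreducible lattices $\Gamma_i\le\G_i$. Each $\Gamma_i$ meets every proper normal subgroup of $\G_i$ trivially. See \cite{Rag,Margulis}.

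\item[(F2)] If $\dim X\ge3$, every isomorphism between irreducible lattices of $\G$ extends to an automorphism of $\G$ \cite{Mostow,GPrasad,Margulis}.

\item[(F3)] If $\Gamma$ is irreducible and non-arithmetic, it has finite index in its commensurator $\Comm(\Gamma)\le\G$ \cite[Ch.~IX]{Margulis}.

\item[(F4)] If $\Gamma$ is irreducible and arithmetic, there are a simply connected $\Q$--simple group $\cG$ and a surjection $\pi\colon\cG(\R)\to\G$ with compact kernel such that $\pi(\cG(\Z))$ is commensurable with $\Gamma$. The kernel of $\pi$ on $\cG(\Q)$ is the finite center $\cZ$ of $\cG(\Q)$. For each $g\in\Comm(\Gamma)$ there is a $\Q$--automorphism $\alpha$ of $\cG$ with $\pi(\alpha(x))=g\pi(x)g^{-1}$ \cite{Borel}. By strong approximation \cite[Thm 7.12]{PR}, a finite index subgroup of $\cG(\Z)$ is dense in $\prod_{q\notin\Sigma}\cG(\Z_q)$ for some finite set of primes $\Sigma$.
\end{itemize}

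We also need Lubotzky's alternative; see \cite[Window 9]{LS} or \cite[Thm 1.1]{Nikolov}.

\begin{itemize}
\item[(F5)] Let $\Gamma$ be a finitely generated linear group in characteristic zero that is not virtually solvable. There are a finite index subgroup $\Lambda\le\Gamma$, a simply connected $\Q$--simple group $\cG$, and a finite set of primes $\Sigma$ such that $\Lambda$ maps onto $\cG(\Z/t)$ for every $t$ prime to $\Sigma$.
\end{itemize}

\section{Isomorphisms of permutation modules}

In this section we prove Theorem \ref{T:triple} and show that admissible primes are plentiful. For a subgroup $H$ of a finite group $G$, we identify $\Z[G/H]$ with the right $H$--invariant elements of $\Z[G]$, a coset corresponding to the sum of its elements. We write $L_\Q=L\otimes\Q$, and $\Z_{(5)}$ for the localization of $\Z$ at $5$.

Let $L_q=\Z[E_q/B_q]$. The group $V_q\langle c\rangle$ normalizes $B_q$, so it acts on $L_q$ by right multiplication, commuting with the left action of $E_q$. We denote right multiplication by $c$ again by $c$. Its fixed lattice is $L_q^c=\Z[E_q/B_q\langle c\rangle]$.

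\begin{lemma}\label{L:block}
Let $q$ be admissible and let $m\geq1$ be prime to $q$. There are an integer $N\ge1$ prime to $5m$, a $\Q[E_q]$--automorphism $\sigma$ of $(L_q)_\Q$, and a $\Z[E_q]$--automorphism $u$ of $L_q^c$ such that
\begin{itemize}
\item[(a)] $\sigma^2=1$, $\sigma c\sigma=c^{-1}$, and $N\sigma L_q\subset L_q$;
\item[(b)] $(u-\sigma)L_q^c\subset 5L_q^c\otimes\Z_{(5)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the subscript $q$. Let $e$ be the idempotent operator of averaging on the right over $V$. It commutes with $c$. Since $[V:B]=q$, we have $qeL=\Z[E/V]=\Z[A]\subset L$, and hence
\[ L[1/q]=eL[1/q]\oplus(1-e)L[1/q]. \]
Choose an involution $s\in A$ that inverts $c$. It acts on $eL$ by right multiplication.

We next construct an involution of the other summand. A generator $\theta$ of $V/B$ satisfies $1+\theta+\dots+\theta^{q-1}=qe$ on $L$. Thus $(1-e)L$ is a module over the ring of integers $S$ of the $q$th cyclotomic field. Conjugation by $c$ acts on $V/B$ as the scalar $\xi_q^{-2}$, which has order $5$. So the operator $c$ is semilinear with respect to an automorphism $\tau$ of $S$ of order $5$. This makes $(1-e)L$ a module over the twisted group ring $S\rtimes\langle\tau\rangle$, with $\tau$ acting as $c$.

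Let $R=S^\tau$. The extension $S/R$ is unramified away from $q$, which has two standard consequences. First, the natural map
\begin{equation}\label{E:crossed}
S[1/q]\rtimes\langle\tau\rangle\longrightarrow\End_{R[1/q]}(S[1/q])
\end{equation}
is an isomorphism \cite[Thm 1.3]{CHR}. Second, by Noether's normal basis theorem \cite[Ch.~I]{Frohlich}, $S\otimes\Z_\ell$ is free of rank one over $(R\otimes\Z_\ell)[\langle\tau\rangle]$ for each prime $\ell\neq q$. By the Chinese remainder theorem and Nakayama's lemma, there is $\nu\in S$ such that $\bigoplus_{i=0}^4R\,\tau^i\nu$ has finite index $n$ in $S$, with $n$ prime to $5m$. Define an $R[1/nq]$--linear map $w$ of $S[1/nq]$ by $w(\tau^i\nu)=\tau^{-i}\nu$. Then
\[ w^2=1,\qquad w\tau w=\tau^{-1},\qquad w\sum_i\tau^i=\sum_i\tau^i. \]
Through \eqref{E:crossed}, $w$ acts on $(1-e)L[1/nq]$ and commutes with $E$. By the third identity it fixes every $c$--invariant vector.

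Let $\sigma$ be $s$ on $eL_\Q$ and $w$ on $(1-e)L_\Q$. It preserves $L[1/nq]$, so (a) holds with $N$ a power of $nq$. On $L^c_\Q$ we have $\sigma=se+(1-e)$.

For (b), put $I=qeL^c=\Z[A/\langle c\rangle]$, a sublattice of $L^c$. Identify $A/\langle c\rangle$ with the twelve vertices of the icosahedron. The only non-trivial $A$--equivariant permutation of the vertices is the antipodal map, so this is how $s$ acts on $I$. The adjacency operator $T$ commutes with $A$ and $s$. Counting paths of length two gives
\[ T^2=5+2T+2Ts. \]
In particular, $T^2=5$ on the $(-1)$--eigenspace of $s$. For $\eta=x+y\sqrt5$ with $x$ odd and $y$ even, set
\[ v_\eta=1+\Bigl(\frac{x-1}{2}+\frac y2\,T\Bigr)(1-s)\in\End_{\Z[A]}(I). \]
This is the identity where $s=1$ and is $x+yT$ where $s=-1$. Hence $v_{\eta\eta'}=v_\eta v_{\eta'}$.

Let $h$ be the order of $\varepsilon$ modulo $q$, and take $\eta=\varepsilon^{5h}$ and $v=v_\eta$. In $\Z[\sqrt5]$ we have $\varepsilon\equiv1\pmod2$ and $\varepsilon^5\equiv-1\pmod5$. Since $h$ is odd, $\eta\equiv1\pmod{2q}$ and $\eta\equiv-1\pmod5$. Therefore $v$ is an automorphism of $I$ with
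\[ v\equiv1\pmod q,\qquad v\equiv s\pmod 5. \]
Define $u=1+(v-1)e$ on $L^c_\Q$. Its inverse is $1+(v^{-1}-1)e$. Both preserve $L^c$, since $(v^{\pm1}-1)eL^c=(v^{\pm1}-1)q^{-1}I\subset I$. Finally, $u-\sigma=(v-s)e$ maps $L^c$ into $5q^{-1}I$, which proves (b).
\end{proof}

Let $\cO=\Z[\zeta]$, with complex conjugation $x\mapsto\bar x$.

\begin{lemma}\label{L:ab}
Let $N_1,N_2$ be coprime positive integers prime to $5$. There are $a\in5N_1\cO$ and $b\in N_2\cO$ with $b\equiv1\pmod5$ and $b\bar b-a\bar a=1$.
\end{lemma}

\begin{proof}
The ring $\cO$ is free over its real subring $\cO^+$, with basis $1,\zeta$. An $\cO^+$--linear endomorphism $g$ of $\cO$ has the form $g(x)=bx+a\bar x$, where
\[ a=\frac{\zeta g(1)-g(\zeta)}{\zeta-\bar\zeta},\qquad b=\frac{g(\zeta)-\bar\zeta g(1)}{\zeta-\bar\zeta}. \]
Both coefficients lie in $\frac15\cO$, and $\det g=b\bar b-a\bar a$. As $\cO/\cO^+$ is unramified at the primes dividing $N_2$, the norm is surjective on local units there. So there is $y\in\cO$ with $y\bar y\equiv-1\pmod{N_2}$.

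The reduction $\SL(2,\cO^+)\to\SL(2,\cO^+/25N_1N_2)$ is onto. Hence some $g$ of determinant $1$ is congruent to the identity modulo $25N_1$ and to $x\mapsto y\bar x$ modulo $N_2$. The first congruence gives $a,\,b-1\in5N_1\cO$. The second gives $b\in\frac15N_2\cO\cap\cO=N_2\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:triple}]
Apply Lemma \ref{L:block} to $q$ with $m=p$, obtaining $N_2,\sigma_2,u$. Then apply it to $p$ with $m=N_2$, obtaining $N_1,\sigma_1$. Choose $a,b$ as in Lemma \ref{L:ab}.

Let $W=L_p\otimes L_q$. On $W_\Q$ we have operators $c_1,\sigma_1$ from the first factor and $c_2,\sigma_2$ from the second, all commuting with $G=E_p\times E_q$. The fixed lattice of $c_1c_2^{\pm1}$ in $W$ is $W_\pm=\Z[G/P_\pm]$. The lattice fixed by both $c_1$ and $c_2$ is $W_0=L_p^c\otimes L_q^c$, and $u$ acts on it through the second factor. Each $\sigma_i$ interchanges $(W_+)_\Q$ and $(W_-)_\Q$.

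The idempotent $f=\frac15\sum_{i=0}^4c_1^i$ commutes with $\sigma_1$ and $\sigma_2$, and
\begin{equation}\label{E:f}
5fW_\pm\subset W_0\subset W_\pm .
\end{equation}
Let $\cO$ act on $(1-f)W_\Q$ with $\zeta$ acting as $c_1$. Then $\sigma_1$ is conjugate linear and $\sigma_2$ is linear. Define $G$--maps $\Phi\colon(W_+)_\Q\to(W_-)_\Q$ and $\Psi\colon(W_-)_\Q\to(W_+)_\Q$ by
\begin{equation}\label{E:Phi}
\begin{aligned}
\Phi&=uf+(a\sigma_1+b\sigma_2)(1-f),\\
\Psi&=u^{-1}f+(-a\sigma_1+\bar b\sigma_2)(1-f).
\end{aligned}
\end{equation}
The two spaces have the same dimension, and
\[ (-a\sigma_1+\bar b\sigma_2)(a\sigma_1+b\sigma_2)=-a\bar a-a\bar b\,\sigma_1\sigma_2+a\bar b\,\sigma_2\sigma_1+b\bar b=1. \]
So $\Phi$ and $\Psi$ are mutually inverse. It remains to show that they carry the lattices $W_\pm$ into each other, which can be checked over $\Z[1/5]$ and over $\Z_{(5)}$.

Over $\Z[1/5]$, the operators $f$ and $u^{\pm1}f$ are integral. The remaining terms are integral because $N_1$ divides $a$ and $N_2$ divides $b$ and $\bar b$.

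Over $\Z_{(5)}$, both $\sigma_1$ and $\sigma_2$ are integral, and
\[ \Phi-\sigma_2=(u-\sigma_2)f+\bigl(a\sigma_1+(b-1)\sigma_2\bigr)(1-f). \]
The first term is integral by \eqref{E:f} and Lemma \ref{L:block}(b). The second is integral because $5$ divides $a$ and $b-1$, while $5(1-f)$ is integral. The same argument applies to $\Psi$, since $\bar b\equiv1\pmod5$ and $u^{-1}-\sigma_2=u^{-1}(\sigma_2-u)\sigma_2$ on $(W_0)_\Q$.
\end{proof}

\begin{lemma}\label{L:primes}
For every number field $k$, there is a set of admissible primes of positive natural density, all of which split completely in $k$.
\end{lemma}

\begin{proof}
We may assume that $k$ is Galois over $\Q$ and contains the $20$th roots of unity. Let $k_a$ be obtained from $k$ by adjoining the $2^a$th roots of unity, and let $k_\infty=\bigcup_ak_a$.

We have $\varepsilon=\beta^2$ with $\beta=2+\sqrt5$. The field $\Q(\sqrt\beta)$ has both real and non-real embeddings, so it is not Galois over $\Q$. Thus $\beta$ is not a square in the maximal abelian extension $\Q^{\mathrm{ab}}$. By Kummer theory, every $2^i$th root of $\beta$ has degree $2^i$ over $\Q^{\mathrm{ab}}$. Since $k_\infty$ lies in the finite extension $k\Q^{\mathrm{ab}}$ of $\Q^{\mathrm{ab}}$, there is a largest $i$ for which $\beta=x^{2^i}$ with $x\in k_\infty$. This $x$ is not a square in $k_\infty$.

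Choose $a\geq2$ with $x\in k_a$ and $k_a\ne k_{a+1}$. The extension $k_a(x^{1/2^a})/k_a$ is cyclic, and its unique quadratic subextension $k_a(\sqrt x)$ differs from $k_{a+1}$. Hence its subfield $k'=k_a(\varepsilon^{1/2^a})$ does not contain $k_{a+1}$. The field $k'$ is Galois over $\Q$, because the conjugate of $\varepsilon$ is $\varepsilon^{-1}$.

By Chebotarev's theorem, the primes $q$ that split completely in $k'$ but not in $k'k_{a+1}$ have positive density. For such $q$, we have $q\equiv1\pmod5$, and $2^a$ is the exact power of $2$ dividing $q-1$. Also, $\varepsilon$ is a $2^a$th power in both factors of $\Z[\sqrt5]/q=\F_q\times\F_q$. So $\varepsilon$ has odd order modulo $q$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\subsection{Algebraic construction}

The group theoretic form of Theorem \ref{T:main} is the following.

\begin{prop}\label{P:main}
Let $X$ be a symmetric space of non-compact type and let $\Gamma\le\Isom(X)$ be a lattice. There is a constant $C$ such that for every $m\ge2$ there are pairwise $\Z$--equivalent subgroups $\Delta_z\le\Gamma$, $z\in\{+,-\}^m$, of index at most $m^{Cm}$, with the following properties.
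\begin{itemize}
\item[(a)] For each $z$, there are at most $C$ indices $z'$ with $\Delta_{z'}$ conjugate to $\Delta_z$ in $\Isom(X)$.
\item[(b)] If $\dim X\ge3$, then for each $z$ there are at most $C$ indices $z'$ with $\Delta_{z'}\cong\Delta_z$.
\end{itemize}
\end{prop}

We first locate the groups $E_q$ inside congruence quotients. Let $\cG$ be a simply connected $\Q$--simple group with Lie algebra $\fg$ and Killing form $\kappa$. By the rank of $\cG$ we mean its absolute rank. Fix a principal homomorphism $\iota\colon\SL_2\to\cG$, defined over a number field $k$, and use it to identify $\mathfrak{sl}_2$ with a subalgebra of $\fg$. Then $\iota(-1)$ is central, and $\kappa$ is non-degenerate on both $\fg$ and $\mathfrak{sl}_2$. The element $n_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ is regular in $\fg$, so the rank of $\ad n_0$ is the number of roots of $\cG$.

Consider an admissible prime $q$ that splits completely in $k$, and fix an embedding $k\subset\Q_q$. If $q$ is large enough, then $\cG$ is smooth and semisimple over $\Z_q$, the map $\iota$ is defined over $\Z_q$, and the statements of the previous paragraph remain true modulo $q$. We call such primes \textbf{good} for $\cG$. By Lemma \ref{L:primes} they include a set of positive density.

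Let $q$ be good, and let $K_i$ be the kernel of $\cG(\Z_q)\to\cG(\Z/q^i)$ for $i\geq1$. Under the usual identifications $K_i/K_{i+1}=\fg(\F_q)$, the $q$th power map $K_i/K_{i+1}\to K_{i+1}/K_{i+2}$ is the identity, and the commutator $K_1/K_2\times K_1/K_2\to K_2/K_3$ is the Lie bracket. The orthogonal projection $\fg(\F_q)\to\mathfrak{sl}_2(\F_q)=V_q$ is $\widetilde A$--equivariant. It therefore gives a surjection
\begin{equation}\label{E:J}
J_q=K_1\rtimes\iota(\widetilde A)\longrightarrow E_q
\end{equation}
from an open subgroup of $\cG(\Z_q)$, with $K_2$ in its kernel. The preimage of $B_q$ in $\fg(\F_q)$ is the hyperplane $n_0^\perp$. Let $U_q$ be the preimage of $n_0^\perp$ in $K_1$.

For distinct good primes $p,q$, let $\widetilde P_\pm\le J_p\times J_q$ be the preimage of $P_\pm$, and let $\overline P_\pm$ be the image of $\widetilde P_\pm$ in $\cG(\Z/p^2q^2)$. By Theorem \ref{T:triple}, $\overline P_+$ and $\overline P_-$ are $\Z$--equivalent in $\cG(\Z/p^2q^2)$.

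We separate the two signs as follows. For a finite or profinite group $H$, let $O_q(H)$ be the largest closed normal pro-$q$ subgroup. When it is topologically finitely generated, let $\delta_q\colon H\to\F_q^\times$ be the determinant of the conjugation action on the Frattini quotient of $O_q(H)$. The subgroup
\[ D_{p,q}(H)=\{(\delta_p(h),\delta_q(h)):h\in H\}\le\F_p^\times\times\F_q^\times \]
depends only on the isomorphism class of the topological group $H$. Put $D_\pm=\langle(\xi_p^2,\xi_q^{\pm2})\rangle$, and note that $D_+\neq D_-$.

\begin{lemma}\label{L:local}
We have $D_{p,q}(P_\pm)=D_{p,q}(\overline P_\pm)=D_\pm$. If $\cG$ has rank at least $2$, then also $D_{p,q}(\cZ\widetilde P_\pm)=D_\pm$ for every finite central subgroup $\cZ$ of $\cG(\Q_p)\times\cG(\Q_q)$ of order prime to $pq$.
\end{lemma}

\begin{proof}
For the three groups in question, $O_q$ is respectively $B_q$, $n_0^\perp$ and $U_q$, and likewise for $p$. Each group is generated by $O_p\times O_q$, some central elements, and the element coming from $(c,c^{\pm1})$. Only the last of these acts non-trivially on the Frattini quotients. The determinant of $c$ on $B_q$ is $\xi_q^2$. So is its determinant on $n_0^\perp$, because it has determinant $1$ on $\fg(\F_q)$ and acts by $\xi_q^{-2}$ on $\fg(\F_q)/n_0^\perp\cong V_q/B_q$. This proves the first assertion.

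For the second, it suffices to show that the Frattini subgroup $F$ of $U_q$ is $K_2$. Clearly $F\le K_2$. The image of $F$ in $K_2/K_3=\fg(\F_q)$ contains $n_0^\perp$, from $q$th powers, and $[n_0^\perp,n_0^\perp]$, from commutators. The alternating form
\[ (x,y)\longmapsto\kappa(n_0,[x,y])=\kappa([n_0,x],y) \]
has rank equal to the number of roots, which is at least $4$. An alternating form that vanishes on a hyperplane has rank at most $2$. So $[n_0^\perp,n_0^\perp]\not\subset n_0^\perp$, and $F$ maps onto $K_2/K_3$. Taking $q$th powers, $F\cap K_i$ maps onto $K_i/K_{i+1}$ for all $i\ge2$. As $F$ is closed, $F=K_2$.
\end{proof}

Now suppose that a group $\Lambda$ maps onto $\cG(\Z/t)$ for all $t$ prime to a finite set $\Sigma$. Let $p_1<q_1<p_2<q_2<\cdots$ enumerate a positive density set of good primes outside $\Sigma$, so that $q_m=O(m\log m)$. For $m\ge2$, put $t=\prod_{i\le m}p_i^2q_i^2$ and choose a surjection
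\[ \rho\colon\Lambda\longrightarrow\cG(\Z/t)=\prod_{i=1}^m\cG(\Z/p_i^2q_i^2). \]
The target has order $m^{O(m)}$. For $z\in\{+,-\}^m$, let $P_z=\prod_iP_{z_i}$ and $\overline P_z=\prod_i\overline P_{z_i}$, where the $i$th factor is formed with the primes $p_i,q_i$. The other factors have order prime to $p_iq_i$, so Lemma \ref{L:local} shows that $D_{p_i,q_i}$ recovers $z_i$ from either $P_z$ or $\overline P_z$. Thus the $P_z$ are pairwise non-isomorphic, and so are the $\overline P_z$. We have proved the following.

\begin{lemma}\label{L:family}
The $2^m$ subgroups $\Lambda_z=\rho^{-1}(\overline P_z)$ have index $m^{O(m)}$ in $\Lambda$. They are pairwise $\Z$--equivalent and pairwise non-conjugate in $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:main}]
We may replace $\Gamma$ by a finite index subgroup. So we assume that $\Gamma=\Gamma_1\times\dots\times\Gamma_r\le\G$ as in (F1).

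When $r=1$, it is enough to bound, independently of $m$, the number of $z$ for which $\Delta_z$ lies in a given $\G$--conjugacy class. Indeed, an $\Aut(\G)$--orbit is a union of at most $[\Aut(\G):\G]$ such classes. This gives (a), and with (F2) it gives (b). Cases 1--3 treat $r=1$.

\smallskip
\noindent\emph{Case 1: $\Gamma$ is non-arithmetic.} Take $\Lambda$ and $\cG$ from (F5), and let $\Delta_z=\Lambda_z$. If $g\Delta_zg^{-1}=\Delta_{z'}$ with $g\in\G$, then $g\in\Comm(\Gamma)$. By Lemma \ref{L:family}, $z'$ is determined by $z$ and the coset $\Lambda g$. So there are at most $[\Comm(\Gamma):\Lambda]$ possibilities for $z'$, and this index is finite by (F3).

\smallskip
In the next two cases $\Gamma$ is arithmetic. Take $\cG,\pi,\cZ$ from (F4), and a torsion free finite index subgroup $\Lambda\le\cG(\Z)$ with $\pi(\Lambda)\le\Gamma$. Then $\pi$ is injective on $\Lambda$. We will choose $\rho$ and set $\Delta_z=\pi(\Lambda_z)$. If $g\Delta_zg^{-1}=\Delta_{z'}$, then $g\in\Comm(\Gamma)$, and the automorphism $\alpha$ given by (F4) satisfies
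\begin{equation}\label{E:alpha}
\alpha(\cZ\Lambda_z)=\cZ\Lambda_{z'}.
\end{equation}

\noindent\emph{Case 2: $\cG$ has rank at least $2$.} Choose $\Sigma$ so that it contains the primes dividing $|\cZ|$ and $\Lambda$ is dense in $\prod_{q\notin\Sigma}\cG(\Z_q)$. Let $\rho$ be reduction modulo $t$. Then $\Lambda_z$ is dense in the open subgroup $\prod_i\widetilde P_{z_i}$ of $\prod_{q\mid t}\cG(\Z_q)$. So the closure of $\cZ\Lambda_z$ in $\cG(\Q_{p_i})\times\cG(\Q_{q_i})$ is $\cZ\widetilde P_{z_i}$. Since $\alpha$ is defined over $\Q$, it extends to a topological automorphism of this product. Hence \eqref{E:alpha} gives $\cZ\widetilde P_{z_i}\cong\cZ\widetilde P_{z'_i}$ for every $i$. By Lemma \ref{L:local}, $z=z'$.

\smallskip
\noindent\emph{Case 3: $\cG$ has rank $1$.} Here $\cG$ is a $\Q$--form of $\SL_2$, and $\Lambda$ is a non-abelian free group or a closed surface group. After shrinking $\Lambda$, we may assume that it maps onto a free group of rank $6$, and hence onto $\SL(3,\Z)$. Apply Lemma \ref{L:family} with $\SL_3$ in place of $\cG$, using the resulting surjections $\rho\colon\Lambda\to\SL(3,\Z/t)$.

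Let $\overline\Lambda$ be the closure of $\Lambda$ in $\prod_\ell\cG(\Z_\ell)$. We claim that $\ker\rho$ is dense in $\overline\Lambda$. If not, $\overline\Lambda$ and the perfect group $\SL(3,\Z/t)$ have a common simple quotient, which must be $\PSL(3,\F_q)$ for some $q\mid t$. This group is then a subquotient of some $\cG(\Z_\ell)$. Each $\cG(\Z_\ell)$ is prosolvable or embeds in $\SL(2,\Z_\ell)$, so $\PSL(3,\F_q)$ is a subquotient of $\SL(2,\F_\ell)$. But the Sylow subgroups of odd order in $\SL(2,\F_\ell)$ are cyclic, while the Sylow $q$--subgroups of $\PSL(3,\F_q)$ are not. This proves the claim.

Thus every $\cZ\Lambda_z$ has the same closure $\cZ\overline\Lambda$ in the finite adelic points of $\cG$. By \eqref{E:alpha}, $\alpha$ preserves $\Lambda^*=\cG(\Q)\cap\cZ\overline\Lambda$. This group lies between $\Lambda$ and $\cZ\cG(\Z)$, and it does not depend on $m$. So $g$ belongs to the normalizer of the lattice $\pi(\Lambda^*)$, which contains $\pi(\Lambda)$ with finite index by (F1). As in Case 1, this index bounds the number of possible $z'$.

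\smallskip
\noindent\emph{Case 4: $r\geq2$.} Apply (F5) to $\Gamma_1$ and to $\Gamma_2$. By Lemma \ref{L:primes}, we can take the $p_i,q_i$ from a positive density set of primes that are good for both of the resulting algebraic groups and avoid both exceptional sets. Let $E=\prod_{i\le m}(E_{p_i}\times E_{q_i})$. By \eqref{E:J}, for $l=1,2$ there are a subgroup $\Gamma_l'\le\Gamma_l$ of index $m^{O(m)}$ and a surjection $\mu_l\colon\Gamma'_l\to E$. The group
\[ \{(\gamma_1,\dots,\gamma_r)\in\Gamma_1'\times\Gamma_2'\times\Gamma_3\times\dots\times\Gamma_r:\ \mu_1(\gamma_1)=\mu_2(\gamma_2)\} \]
has index $m^{O(m)}$ in $\Gamma$ and maps onto $E$. Let $\Delta_z$ be the preimage of $P_z$. These subgroups have index $m^{O(m)}$, they are pairwise $\Z$--equivalent, and
\begin{equation}\label{E:quot}
\Delta_z\Big/\prod_{l=1}^r(\Delta_z\cap\G_l)\cong P_z .
\end{equation}

We show that the left side depends only on the abstract group $\Delta=\Delta_z$. Let $N$ be a normal subgroup of $\Delta$. Its centralizer in $\G$ is Zariski closed and normalized by $\Delta$. It is therefore normal in $\G$, and so is a product of simple factors. By the last assertion of (F1), the centralizer of $N$ in $\Delta$ equals $\Delta\cap\prod_{l\in I}\G_l$ for some set of indices $I$. Conversely, $\Delta\cap\G_l$ is the centralizer of the normal subgroup $\Delta\cap\prod_{l'\ne l}\G_{l'}$. Hence the groups $\Delta\cap\G_l$ are exactly the minimal non-trivial centralizers of normal subgroups of $\Delta$.

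Since the $P_z$ are pairwise non-isomorphic, \eqref{E:quot} shows that the $\Delta_z$ are pairwise non-isomorphic. This gives (a) and (b).
\end{proof}

\subsection{Completing the proof of Theorem \ref{T:main}}

Write $M=\Gamma\backslash X$ and take $C$ from Proposition \ref{P:main}. Given $j\geq3$, let $m\ge2$ be least with $2^m\ge Cj$. Among the $\Delta_z$ we can select $j$ subgroups that are pairwise non-conjugate in $\Isom(X)$, and pairwise non-isomorphic if $\dim X\ge3$. An isometry between two of the associated covers would lift to an element of $\Isom(X)$ conjugating the subgroups. So the covers are pairwise non-isometric, and (4) holds. Lemma \ref{L:geom} gives (1)--(3). Since $m=O(\log j)$, the degree is at most $m^{Cm}\le j^{C_M\log\log j}$ for a suitable $C_M$. \qed

\section{Proof of Theorem \ref{T:iff} and the corollaries}

\begin{proof}[Proof of Theorem \ref{T:iff}]
The universal cover of $M$ is a product $\widetilde M=X_c\times\R^d\times X$, with $X_c$ of compact type and $X$ of non-compact type. Its isometry group is the product of the three isometry groups. Condition (a) says that $X$ is not a point. Put $\Gamma=\pi_1(M)$. Clearly (b) implies (c).

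Assume (a), and let $H$ be the closure of the image of $\Gamma$ in $\Isom(X)$. By Auslander's theorem \cite[Thm 8.24]{Rag}, the closure of the image of $\Gamma$ in $\Isom(\widetilde M)/\R^d$ has solvable identity component. The projection from this quotient to $\Isom(X)$ has compact kernel, so the identity component $H^0$ is solvable. As $H$ has finite covolume, the Borel density theorem \cite[Ch.~V]{Rag} shows that $H^0$ is normal in $\G$. Hence $H^0$ is trivial, and the image of $\Gamma$ is a lattice in $\Isom(X)$.

Apply Proposition \ref{P:main} to this lattice and take preimages in $\Gamma$. The resulting covers are $\Z$--equivalent. If two of them are isometric, the corresponding groups $\Delta_z$ are conjugate in $\Isom(X)$. This proves (b).

Now assume that (a) fails. Then $M$ has non-negative curvature, so $\Gamma$ has a normal subgroup $T\cong\Z^d$ of some finite index $n$ \cite{CG}. Fix a finite index subgroup $\Delta\le\Gamma$. We bound, in terms of $d$ and $n$, the number of conjugacy classes of subgroups $\Delta'$ that are $\Q$--equivalent to $\Delta$. This will show that (c) fails.

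The sets $\Gamma/\Delta$ and $\Gamma/\Delta'$ have the same size and the same number of $T$--orbits. So $T'=T\cap\Delta'$ and $T\cap\Delta$ have the same index in $T$. Every element of $T'$ fixes a point of $\Gamma/\Delta$, so $T'$ is covered by the conjugates $T_i$ of $T\cap\Delta$, of which there are at most $n$. Hence, for some $i$,
\[ [T_i:T_i\cap T']=[T':T_i\cap T']\le n. \]
It follows that $n!\,T_i\subset T'\subset\frac1{n!}T_i$. This leaves boundedly many choices for $T'$. There are also boundedly many choices for $T\Delta'$.

Once both are fixed, $\Delta'/T'$ is a complement to $T/T'$ in $T\Delta'/T'$. The conjugacy classes of complements are counted by $H^1(T\Delta'/T,\,T/T')$. This group is killed by $n$ and is generated by at most $dn$ elements, so its order is at most $n^{dn}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:linear}]
Call the group $\Gamma$, and combine (F5) with Lemma \ref{L:family}. At most $[\Gamma:\Lambda]$ of the $2^m$ subgroups $\Lambda_z$ lie in any one $\Gamma$--conjugacy class, and $m$ is arbitrary.
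\end{proof}

\begin{proof}[Proof of Corollary \ref{C:var}]
Apply Theorem \ref{T:main} to $Y$ with its Bergman metric. The covers $Y_i$ are projective and have pairwise non-isomorphic fundamental groups. They are the quotients of a common finite Galois \'etale cover of $Y$ by pairwise $\Z$--equivalent subgroups of the Galois group. By \cite[Thm 1.4]{AKMS}, such quotients have isomorphic integral Hodge structures and isomorphic effective Chow motives.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKMS} D.~Arapura, J.~Katz, D.~B.~McReynolds, P.~Solapurkar, \emph{Integral Gassman equivalence of algebraic and hyperbolic manifolds}, Math. Z. \textbf{291} (2019); arXiv:1705.01647.

\bibitem{BL} M.~Belolipetsky, B.~Linowitz, \emph{Counting isospectral manifolds}, Adv. Math. \textbf{321} (2017).

\bibitem{Borel} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966).

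\bibitem{CHR} S.~U.~Chase, D.~K.~Harrison, A.~Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. \textbf{52} (1965).

\bibitem{CG} J.~Cheeger, D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971).

\bibitem{Frohlich} A.~Fr\"ohlich, \emph{Galois module structure of algebraic integers}, Springer, 1983.

\bibitem{Hasse} H.~Hasse, \emph{\"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\ne0$ von gerader bzw. ungerader Ordnung mod $p$ ist}, Math. Ann. \textbf{166} (1966).

\bibitem{Hertweck} M.~Hertweck, \emph{Integral group ring automorphisms without Zassenhaus factorization}, Illinois J. Math. \textbf{46} (2002).

\bibitem{KLMRS} I.~Karshon, A.~Lubotzky, D.~B.~McReynolds, A.~W.~Reid, M.~Shusterman, \emph{Subgroups with all finite lifts isomorphic are conjugate}, arXiv:2602.15463.

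\bibitem{LS} A.~Lubotzky, D.~Segal, \emph{Subgroup growth}, Birkh\"auser, 2003.

\bibitem{Margulis} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{McR} D.~B.~McReynolds, \emph{Isospectral locally symmetric manifolds}, Indiana Univ. Math. J. \textbf{63} (2014).

\bibitem{Mostow} G.~D.~Mostow, \emph{Strong rigidity of locally symmetric spaces}, Princeton Univ. Press, 1973.

\bibitem{Nikolov} N.~Nikolov, \emph{Strong approximation methods in group theory}, arXiv:0803.4165.

\bibitem{PR} V.~Platonov, A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{DPrasad} D.~Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv. Math. \textbf{312} (2017).

\bibitem{GPrasad} G.~Prasad, \emph{Strong rigidity of $\Q$-rank 1 lattices}, Invent. Math. \textbf{21} (1973).

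\bibitem{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Scott} L.~L.~Scott, \emph{Integral equivalence of permutation representations}, in: Group theory (Granville, OH, 1992), World Scientific, 1993.

\bibitem{Spatzier} R.~J.~Spatzier, \emph{On isospectral locally symmetric spaces and a theorem of von Neumann}, Duke Math. J. \textbf{59} (1989).

\bibitem{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985).

\bibitem{Sutherland} A.~V.~Sutherland, \emph{Stronger arithmetic equivalence}, Discrete Anal. (2021), Paper No.~23.

\end{thebibliography}

\end{document}
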